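\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Character varieties and semi-stable basic Higgs bundles]{Character varieties and moduli spaces of semi-stable basic Higgs bundles on Sasakian manifolds}
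\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kasuya decomposed the moduli space of simple flat $SL_r$-bundles on a compact Sasakian manifold into finitely many open and closed pieces, one for each basic structure. We extend the decomposition to the whole character variety of any connected complex reductive group. For an arbitrary Killing vector field, we show that it exists exactly when every first cohomology class is basic. On every compact Sasakian manifold, quasi-regular or not, each piece is homeomorphic to a moduli space of semi-stable basic Higgs bundles. The latter is a quasi-projective variety and its Hitchin map is proper.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Hitchin \cite{Hit}, Corlette \cite{Cor} and Simpson \cite{Si1,Si2} match semi-simple flat bundles on a compact K\"ahler manifold with polystable Higgs bundles with vanishing Chern classes. On a projective manifold, this bijection is a homeomorphism between two algebraic moduli spaces \cite{Si3,Si4}. Biswas and Kasuya \cite{BK,BK2} carried the bijection over to compact Sasakian manifolds.

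The Sasakian moduli spaces were studied by Kasuya \cite{Ka2}. A flat connection $D$ induces a basic structure $D_\xi$, its derivative along the Reeb field $\xi$. He proved that the \emph{simple} flat $SL_r$-bundles fall into finitely many open and closed families according to $D_\xi$, and that each family is homeomorphic to a moduli space of \emph{stable} basic Higgs bundles. He left open the extension to semi-stable objects and the existence of an algebraic structure on the Higgs side. In this paper we remove the simplicity assumption from his decomposition, find the exact condition under which it holds, and settle these two questions.

Let $G\neq 1$ be a connected complex reductive group and $\cM_{flat}(G)=\Hom(\pi_1M,G)\git G$ the character variety of a compact manifold $M$. For a flat $G$-bundle $(P,D)$, let $\cM_{Bflat}(P,D_\xi)$ be the moduli space of all flat connections on $P$ with basic structure $D_\xi$. It is a quotient by the basic gauge group, in which orbits are identified when their closures meet (Section \ref{ss:fixed}).

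\begin{theorem}\label{A}
Let $\xi$ be a Killing vector field on a compact connected Riemannian manifold $M$. The following conditions are equivalent.
\begin{enumerate}
\item The map $H^1_B(M)\to H^1(M)$ from the basic cohomology is onto.
\item The flat $G$-bundles on $M$, semi-simple or not, induce only finitely many isomorphism classes of basic $G$-bundles.
\item For every semi-simple flat $G$-bundle $(P,D)$, monodromy maps $\cM_{Bflat}(P,D_\xi)$ isomorphically onto a Zariski open and closed subset of $\cM_{flat}(G)$, and
\[
\cM_{flat}(G)=\bigsqcup_{(P,D_\xi)}\cM_{Bflat}(P,D_\xi)
\]
is a finite union, indexed by the isomorphism classes of the basic bundles induced by semi-simple flat $G$-bundles.
\end{enumerate}
They hold for the Reeb field of every compact K-contact manifold, and in particular of every compact Sasakian manifold.
\end{theorem}

Theorem 1.1 of \cite{Ka2} is the restriction of (3) to the simple locus, for $M$ Sasakian and $G=SL_r$. Corollary 1.2 there is (2) for semi-simple flat vector bundles. The proofs in \cite{Ka2} use transverse K\"ahler Hodge theory and the absence of trace-free parallel endomorphisms. Ours uses an average over a torus.

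Now let $M$ be Sasakian, and let $\cM_{BHiggs}(P,D_\xi)$ be the analogous gauge-theoretic quotient of the set of semi-stable basic Higgs structures on $(P,D_\xi)$.

\begin{theorem}\label{B}
Let $M$ be any compact connected Sasakian manifold and $(P,D)$ a semi-simple flat $G$-bundle. Then $\cM_{BHiggs}(P,D_\xi)$ is the complex space of a quasi-projective variety, and harmonic metrics define a homeomorphism
\[
\cM_{Bflat}(P,D_\xi)\cong\cM_{BHiggs}(P,D_\xi).
\]
Hence $\cM_{flat}(G)$ is homeomorphic to the quasi-projective variety $\cM_{BHiggs}(G)=\bigsqcup\cM_{BHiggs}(P,D_\xi)$. Every semi-stable basic Higgs bundle of rank $r$ with vanishing Chern numbers defines a point of $\cM_{BHiggs}(GL_r)$.
\end{theorem}

Fix an embedding $G\subset GL_r(\C)$. The characteristic polynomial of the Higgs field defines the Hitchin map
\[
\sigma:\cM_{BHiggs}(P,D_\xi)\to\bigoplus_{i=1}^r H^{0,0}_B(M,\mathrm{Sym}^iT^{1,0*}).
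\]
In \cite{Ka2}, $\sigma$ is shown to be proper provided that all semi-simple flat bundles with basic structure $D_\xi$ are simple. On the full moduli space no proviso is needed.

\begin{corollary}\label{C}
The map $\sigma$ is a proper morphism.
\end{corollary}

Slope stability of basic bundles has walls as the Reeb field varies \cite{Ha}. They do not affect our moduli space.

\begin{corollary}\label{D}
Suppose that two Sasakian structures on $M$ have the same CR structure and commuting Reeb fields. Then the homeomorphism between the two spaces $\cM_{BHiggs}(G)$ obtained through $\cM_{flat}(G)$ is an isomorphism of varieties.
\end{corollary}

All moduli spaces here are reduced. This is necessary: the scheme-theoretic form of Theorem \ref{A}(3) is false at non-simple points (Example \ref{ex2}). Reductivity of $G$ cannot be dropped either (Example \ref{ex1}).

The closest earlier work beyond \cite{Ka2} concerns two special cases. In dimension three, hyper-K\"ahler metrics, symplectic forms and Hitchin sections are studied in \cite{Ono,BS,Ka3}. For quasi-regular $M$, basic bundles with periodic flow are related to orbifold bundles \cite{BM,BK2}, and for these one has Simpson's theory on Deligne--Mumford stacks \cite{Si5}. The relation between basic and equivariant bundles also appears in \cite{Ha,GKO}. To prove Theorem \ref{B}, we show that the Reeb field can be made periodic without changing the moduli problem. We then identify the gauge-theoretic quotient with Simpson's moduli space on an auxiliary projective manifold.

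\section{Non-abelian Hodge correspondence and semi-stability}

Manifolds are connected. Varieties and complex spaces are reduced, possibly reducible, and carry the classical topology unless we say otherwise.

\subsection{Sasakian manifolds}

Let $(M,T^{1,0}M,\eta)$ be a compact Sasakian manifold of dimension $2n+1\ge3$ with Reeb field $\xi$; see \cite{BG}. The closure of the flow of $\xi$ in the isometry group is a torus $T$ preserving $\eta$ and $T^{1,0}M$. We regard elements of its Lie algebra $\ft$ as vector fields, and put $\ft_\Z=\ker(\exp:\ft\to T)$.

Each $\tau$ in the open cone $\ft_+=\{\tau\in\ft\mid\eta(\tau)>0\}$ is the Reeb field of the $T$-invariant Sasakian structure $(T^{1,0}M,\eta_\tau)$, where $\eta_\tau=\eta/\eta(\tau)$. For $v\in\ft$ we have $\iota_vd\eta_\tau=-d(\eta_\tau(v))$. Taking a critical point of $\eta_\tau(v)$, we see that for all $\tau\in\ft_+$ and $v\in\ft$,
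\begin{equation}\label{crit}
v_x=c\,\tau_x\quad\text{for some }x\in M\text{ and }c\in\R.
\end{equation}

\subsection{Basic bundles}

A \emph{basic structure} on a vector bundle $E$ is a lift of the flow of $\xi$ to bundle automorphisms, or equivalently a covariant derivative along $\xi$. The definition for principal bundles is the same. An $E$-valued form is basic if it is invariant under the flow and killed by $\iota_\xi$. We write $A^*_B(M,E)$ for the space of these forms. These notions make sense for any vector field.

A \emph{basic Higgs structure} consists of a flat partial connection along $\C\xi\oplus T^{0,1}M$ extending the basic structure, and a holomorphic $\theta\in A_B^{1,0}(M,\End E)$ with $\theta\wedge\theta=0$. On local transversals, which are K\"ahler with form $d\eta$, this is an ordinary Higgs bundle. Put $D''=\bar\partial_E+\theta$. A basic Hermitian metric $h$ has a Chern connection $\nabla^h$. We let $R^h$ be the curvature of $D^h=\nabla^h+\theta+\bar\theta_h$, and $\Lambda$ the contraction with $d\eta$.

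The degree is $\deg E=\int_Mc_{1,B}(E)\wedge(d\eta)^{n-1}\wedge\eta$. For a saturated sub-Higgs sheaf $V$ with orthogonal projection $\pi$, the Chern--Weil formula reads
\begin{equation}\label{CW}
\deg V=c_n\int_M\Big(\sqrt{-1}\tr(\pi\Lambda R^h)-|D''\pi|^2\Big),\qquad c_n>0;
\end{equation}
see \cite[Lemma 3.2]{Si1} and \cite{BH,BK}. We call $(E,\theta)$ \emph{semi-stable} if it admits a basic Hermitian metric and no such $V$ has slope greater than that of $E$. The metric is required just as in the definition of stability in \cite{BK2,Ka2}. We say that $E$ has \emph{vanishing Chern numbers} if $\deg E=0$ and, when $n\ge2$, $\int_M\mathrm{ch}_{2,B}(E)\wedge(d\eta)^{n-2}\wedge\eta=0$.

\subsection{Harmonic bundles and Hodge theory}\label{ss:hodge}

A \emph{harmonic bundle} is a basic Higgs bundle with a basic metric $h$ such that $R^h=0$.

\begin{theorem}[\cite{Cor,BK}]\label{BKthm}
A flat bundle $(E,D)$ on $M$ has a harmonic metric if and only if it is semi-simple. If it is simple, the metric is unique up to a constant. A metric $h$ is harmonic if and only if it is basic and $D=D^h$ for a basic Higgs structure. The Higgs bundles so obtained are the polystable ones with vanishing basic Chern classes.
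\end{theorem}

For a harmonic bundle put $D'=D-D''$. Hodge theory holds on $A^*_B(M,E)$, with the K\"ahler identities
\begin{equation}\label{KI}
(D'')^*=-\sqrt{-1}[\Lambda,D'],\qquad (D')^*=\sqrt{-1}[\Lambda,D''];
\end{equation}
see \cite{EKA,BK,Ka1}. As in \cite[Section 2]{Si2}, the Laplacians of $D$, $D'$ and $D''$ are proportional, and the inclusions
\begin{equation}\label{qis}
(A_B^*(M,E),D)\leftarrow(\ker D',D'')\to(A^*_B(M,E),D'')
\end{equation}
are quasi-isomorphisms. In particular, a basic section killed by $D''$ is parallel.

\subsection{Semi-stable basic Higgs bundles}

We shall use two analytic results.

\begin{theorem}[\cite{WZ}]\label{WZthm}
A semi-stable basic Higgs bundle of degree zero has basic metrics $h_k$ with $\sup|\Lambda R^{h_k}|_{h_k}\to0$.
\end{theorem}

This also follows from the proof in \cite{NZ2}, applied to the Vaisman manifold $M\times S^1$. Indeed, the maximal destabilizing subsheaf and the solutions of the perturbed equation used there are unique, and hence basic.

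\begin{theorem}[{\cite[Section 5]{UY}}]\label{UYthm}
Let $F_k$ be the curvatures of a sequence of Chern connections of fixed rank on a K\"ahler manifold of dimension $n$, with $\sup|\Lambda F_k|$ bounded. Suppose that
\[
\lim_{s\to0}\ \limsup_{k\to\infty}\ s^{4-2n}\int_{B_s(x)}|F_k|^2=0.
\]
Then for each $p<\infty$ the $F_k$ are bounded in $L^p$ on a neighbourhood of $x$.
\end{theorem}

See also \cite[Theorem 12]{Do}, where $n<p<2n$; larger $p$ follow by one elliptic estimate in Coulomb gauge.

The next proposition is the Sasakian form of \cite[Theorem 2]{Si2}. Passing to a limit of approximate solutions is the method of \cite{NZ1} in the K\"ahler case.

\begin{proposition}\label{filt}
For a basic Higgs bundle $(E,\theta)$ the following are equivalent.
\begin{enumerate}
\item[(a)] It is semi-stable with vanishing Chern numbers.
\item[(b)] It has basic metrics $h_k$ with $\sup|\Lambda R^{h_k}|\to0$ and $\|R^{h_k}\|_{L^2}\to0$, the norms being taken with $h_k$.
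\item[(c)] It has a basic metric, and a filtration by basic Higgs subbundles whose successive quotients underlie harmonic bundles.
\end{enumerate}
A morphism between two such Higgs bundles has constant rank.
\end{proposition}

\begin{proof}
If the Chern numbers vanish, then $\|R^h\|_{L^2}=\|\Lambda R^h\|_{L^2}$ by the pointwise identity of \cite[Proposition 3.4]{Si1}. So Theorem \ref{WZthm} gives (a)$\Rightarrow$(b). The converse follows from Chern--Weil theory and \eqref{CW}. Under (c), the basic metric splits the filtration as basic bundles. Rescaling the harmonic metrics of the quotients makes the off-diagonal part of $D''$ tend to zero in $C^1$. This gives (b).

Now assume (b). We first construct a limiting harmonic bundle. Let $\theta_i$ be the components of $\theta$ in a unitary transverse coframe. They commute, so the Bochner formula for $h_k$ gives
\[
\sqrt{-1}\Lambda\partial\bar\partial|\theta|^2\ \ge\ \sum_{i,j}\big|[\theta_i,\theta_j^*]\big|^2-C|\theta|^2
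\]
with $C$ independent of $k$. The eigenvalues of the $\theta_i$ are bounded and do not depend on $k$. Since a normal nilpotent matrix is zero, it follows that $|[\theta_i,\theta_i^*]|\ge c|\theta_i|^2-C'$ with uniform constants $c>0$ and $C'$. The maximum principle then bounds $|\theta|_{h_k}$ uniformly, as in \cite[Lemma 2.7]{Si2}.

The curvature of $\nabla^{h_k}$ is $F_k=(R^{h_k})^{1,1}-[\theta,\bar\theta_{h_k}]$. Hence $\Lambda F_k$ is bounded, and on balls in a local transversal $\limsup_k s^{4-2n}\int_{B_s}|F_k|^2=O(s^4)$. Fix $p>2n+1$. By Theorem \ref{UYthm}, $F_k$ is bounded in $L^p(M)$. By Uhlenbeck's compactness theorem \cite{Uh}, after passing to a subsequence there are isometries $g_k:(E,h_k)\to(E,h_1)$ such that $\nabla_k=g_k\nabla^{h_k}g_k^{-1}$ converges weakly in $L^p_1$, hence uniformly. We do not need the $g_k$ to be basic.

The restriction $\nabla_k''$ of $\nabla_k$ to $\C\xi\oplus T^{0,1}M$ has injective symbol. Therefore
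\begin{equation}\label{ell}
\|s\|_{L^p_1}\le C\big(\|\nabla_k''s\|_{L^p}+\|s\|_{L^p}\big)
\end{equation}
uniformly in $k$, and likewise on associated bundles. So we may assume that $g_k\theta g_k^{-1}$ also converges weakly in $L_1^p$ and uniformly. Then $g_kD^{h_k}g_k^{-1}$ converges to a flat connection $D_\infty$ of class $L^p_1$.

The equation $(\nabla^{h_k})^*(\theta+\bar\theta_{h_k})=0$ holds because $\theta$ is holomorphic, and it passes to the limit. Thus, in local $D_\infty$-flat frames, $h_1$ is an $L^p_2$ solution of the harmonic map equation, and so it is smooth. By Theorem \ref{BKthm} the limit is a harmonic bundle $E_\infty$.

Let $s\ne0$ be a basic section of $E$ with $D''s=0$. By \eqref{ell}, a subsequence of $g_ks/\sup|s|_{h_k}$ converges uniformly to a non-zero $D''$-closed basic section of $E_\infty$. This section is parallel, so it has no zeros. Hence $s$ has no zeros. Condition (b) is preserved by tensor operations. Applying this to $\bigwedge^l\phi$, where $l$ is the maximal rank of a morphism $\phi$, proves the last assertion.

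Finally, $g_k$ is a morphism from $(E,\theta)$ to its transform by $g_k$. By \eqref{ell}, a subsequence of $g_k/\sup|g_k|_{h_1}$ converges to a non-zero morphism $\phi:E\to E_\infty$, which has constant rank. Its image has degree $\ge0$ since $E$ is semi-stable. By \eqref{CW} for $E_\infty$, the projection onto the image is $D''$-closed, hence parallel. So the image is a harmonic bundle. The kernel of $\phi$ then satisfies (a), and (c) follows by induction on the rank.
\end{proof}

\section{Moduli spaces}

We fix $G\subset GL_r(\C)$, stable under Hermitian adjoints. For a principal $G$-bundle $P$ we write $E=P\times_G\C^r$, so that $\ad P\subset\End E$.

\subsection{Basic structures on the representation variety}

In this subsection and the next, $\xi$ is any Killing field on a compact manifold $M$, and $T$, $\ft$, $\ft_\Z$ are defined as before. Let $\Gamma$ be the deck group of the universal cover $\widetilde M$, and put $\cR=\Hom(\Gamma,G)$. A representation is \emph{semi-simple} if it is so on $\C^r$; equivalently, its $G$-orbit in $\cR$ is closed.

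The vector group $\ft$ acts on $\widetilde M$ by lifted flows, $x\mapsto v\cdot x$, and this action commutes with $\Gamma$. So $\lambda\in\ft_\Z$ acts as a central element $z(\lambda)\in\Gamma$. Let $e$ be the order of the torsion subgroup of $H_1(M,\Z)$, and put
\[
m=e\cdot r!,\qquad\widehat T=\ft/m\ft_\Z .
\]
The line $\R\xi$ is dense in $\widehat T$. For the rest of this subsection we assume that $H^1_B(M)\to H^1(M)$ is onto.

\begin{lemma}\label{unip}
Let $\rho$ be a linear representation of $\Gamma$ of dimension at most $r$, and let $\lambda\in m\ft_\Z$. Then $\rho(z(\lambda))$ is unipotent. It is the identity if $\rho$ is semi-simple.
\end{lemma}

\begin{proof}
Represent an integral class in $H^1(M,\R)$ by a $T$-invariant form $\alpha$. For $v\in\ft$ the function $\alpha(v)$ is constant. This defines a linear form on $\ft$ whose value at $\mu\in\ft_\Z$ is $\langle[\alpha],z(\mu)\rangle\in\Z$. By assumption $\alpha(\xi)=-\xi u$ for a real function $u$, and evaluation at a maximum of $u$ gives $\alpha(\xi)=0$. Since $\R\xi$ is dense in $T$, the linear form is zero. Hence $z(\mu)$ is a torsion element of $H_1(M,\Z)$.

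A generalized eigenspace of $\rho(z(\mu))$, of eigenvalue $a$ and dimension $k\le r$, is a subrepresentation. Its determinant is a character of $\Gamma$, so $a^{ke}=1$. Thus $\rho(z(\mu))^m$ is unipotent. If $\rho$ is semi-simple, $\rho(z(\mu))$ is diagonalizable by Schur's lemma.
\end{proof}

For $\rho\in\cR$, let $N_\rho:\ft\to\fg$ be the real linear map with
\[
N_\rho(\lambda)=\log\rho(z(\lambda))\quad(\lambda\in m\ft_\Z),
\]
and put $\nu(\rho)=N_\rho(\xi)$. The values of $N_\rho$ are nilpotent, and they commute with each other and with $\rho(\Gamma)$. The logarithm is a polynomial on unipotent matrices, so $\rho\mapsto N_\rho(v)$ is a $G$-equivariant morphism.

Let $(P_\rho,D_\rho)$ be the flat bundle $\widetilde M\times_\rho G$. A smooth isomorphism $P_{\rho_0}\to P_\rho$ is a map $\psi:\widetilde M\to G$ with
\begin{equation}\label{equiv}
\psi(\gamma x)=\rho(\gamma)\psi(x)\rho_0(\gamma)^{-1}.
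\end{equation}
It pulls $D_\rho$ back to $D_{\rho_0}+\psi^{-1}d\psi$, and it is basic if and only if $\xi\psi=0$. For any matrix-valued $\psi$ satisfying \eqref{equiv}, the function
\begin{equation}\label{per}
\ft\ni v\longmapsto e^{-N_\rho(v)}\,\psi(v\cdot x)\,e^{N_{\rho_0}(v)}
\end{equation}
is $m\ft_\Z$-periodic, by the definition of $N_\rho$ and $N_{\rho_0}$.

\begin{lemma}\label{aver}
Each $\rho_0\in\cR$ has a neighbourhood on which there are smooth isomorphisms $\psi_\rho:P_{\rho_0}\to P_\rho$, holomorphic in $\rho$, such that $\psi_{\rho_0}=1$ and $\psi_\rho$ is basic whenever $\nu(\rho)=\nu(\rho_0)$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\widetilde M)$ with $\sum_\gamma\chi(\gamma^{-1}x)=1$. With $dv$ the normalized Haar measure, put
\begin{align*}
a_\rho(x)&=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)\rho(\gamma)\rho_0(\gamma)^{-1},\\
b_\rho(x)&=\int_{\widehat T}e^{-N_\rho(v)}a_\rho(v\cdot x)e^{N_{\rho_0}(v)}\,dv .
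\end{align*}
The matrix function $a_\rho$ satisfies \eqref{equiv}, so the integral makes sense. The function $b_\rho$ also satisfies \eqref{equiv} and is holomorphic in $\rho$. Moreover $b_{\rho_0}=1$, and
\[
b_\rho(v\cdot x)=e^{N_\rho(v)}b_\rho(x)e^{-N_{\rho_0}(v)}.
\]
If $\nu(\rho)=\nu(\rho_0)$, this element commutes with every factor in the definition of $b_\rho$. Taking $v=t\xi$ then gives $\xi b_\rho=0$.

It remains to make $b_\rho$ take values in $G$. The subgroup $G$ is a closed orbit of $G\times G$ in $GL_r(\C)$. By the slice theorem \cite{Lu,Sn}, it has an invariant neighbourhood $\Omega$ with an equivariant holomorphic retraction $\kappa:\Omega\to G$. For $\rho$ near $\rho_0$, the map $b_\rho$ sends a compact fundamental set, and hence all of $\widetilde M$, into $\Omega$. Take $\psi_\rho=\kappa\circ b_\rho$.
\end{proof}

For a basic $G$-bundle $(P,D_\xi)$, let $\cR(P,D_\xi)$ be the set of $\rho$ such that $P_\rho$ is isomorphic to it as a basic bundle.

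\begin{proposition}\label{strata}
If $\cR(P,D_\xi)$ is not empty, it is a union of connected components of $\nu^{-1}(O)$ for a single nilpotent orbit $O\subset\fg$.
\end{proposition}

\begin{proof}
Let $\psi:P_{\rho_0}\to P_\rho$ be a basic isomorphism. The function \eqref{per} is bounded. On $\R\xi$ it is the polynomial $e^{-t\nu(\rho)}\psi(x)e^{t\nu(\rho_0)}$, which is therefore constant. So $\psi(x)$ conjugates $\nu(\rho_0)$ to $\nu(\rho)$. Hence $\cR(P,D_\xi)\subset\nu^{-1}(O)$ for one orbit $O$.

Let $\rho\in\nu^{-1}(O)$ be close to $\rho_0\in\nu^{-1}(O)$. After conjugating $\rho$ by an element close to $1$, we have $\nu(\rho)=\nu(\rho_0)$. By Lemma \ref{aver}, the basic isomorphism class is thus locally constant on $\nu^{-1}(O)$.
\end{proof}

\subsection{Moduli spaces of flat connections with a fixed basic structure}\label{ss:fixed}

Let $\cG_B$ be the group of basic automorphisms of $(P,D_\xi)$. Let $\cA$ be a $\cG_B$-invariant set of connections, or of Higgs structures, with this basic structure. After choosing an origin we regard $\cA$ as a subset of $A_B^1(M,\ad P)$ with the $C^\infty$ topology. A \emph{holomorphic family} in $\cA$ is a holomorphic map from a complex space to this Fr\'echet space with image in $\cA$.

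We define $\cA\git\cG_B$ as the topological quotient in which two points are identified when the closures of their orbits meet. A function on an open subset of it is \emph{holomorphic} if it is holomorphic along every holomorphic family. For a flat bundle $(P,D)$ we put
\begin{gather*}
\cA_{Bflat}(P,D_\xi)=\{\omega\in A_B^1(M,\ad P)\mid D\omega+\omega\wedge\omega=0\},\\
\cM_{Bflat}(P,D_\xi)=\cA_{Bflat}(P,D_\xi)\git\cG_B .
\end{gather*}

\begin{lemma}\label{quot}
Let $X\to X\git G$ be a good quotient of a variety. Suppose that there is a bijection $\cA/\cG_B\cong X/G$ with the following properties whenever the orbits of $\omega$ and $x$ correspond.
\begin{enumerate}
\item[(i)] Near $x$, it is induced by a holomorphic family $(X,x)\to(\cA,\omega)$.
\item[(ii)] Near $\omega$, it is induced by a continuous map $(\cA,\omega)\to(X,x)$ which is holomorphic along holomorphic families.
\end{enumerate}
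Then $\cA\git\cG_B$ is isomorphic to the complex space $X\git G$.
\end{lemma}

\begin{proof}
By (i) and (ii), the bijection is a homeomorphism of orbit spaces, and it matches the invariant holomorphic functions. The projections to the orbit spaces are open, so it also matches orbit closures. The fibres of $X\to X\git G$ are the classes of points whose orbit closures meet. This map is a topological quotient, and invariant holomorphic functions descend along it; see \cite{Ne} and \cite[Section 5]{Si3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (1). There are finitely many nilpotent orbits $O$, and each variety $\nu^{-1}(O)$ has finitely many connected components. So Proposition \ref{strata} gives (2).

By Lemma \ref{unip}, the closed invariant subvariety $\nu^{-1}(0)$ contains every closed orbit. By Proposition \ref{strata}, it is a finite disjoint union of closed invariant subvarieties $\cR(P,D_\xi)$. Each of them contains a closed orbit, so these $(P,D_\xi)$ are exactly the basic bundles of semi-simple flat bundles. The quotients $\cR(P,D_\xi)\git G$ are therefore disjoint closed subvarieties covering $\cM_{flat}(G)$.

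An isomorphism between two flat connections with basic structure $D_\xi$ is basic. Hence monodromy gives a bijection $\cA_{Bflat}(P,D_\xi)/\cG_B\cong\cR(P,D_\xi)/G$. It satisfies (ii) of Lemma \ref{quot} by the dependence of parallel transport on parameters. The family $\rho\mapsto\psi_\rho^{-1}d\psi_\rho$ of Lemma \ref{aver} gives (i). This proves (3).

Suppose that (1) fails. Then there is a closed invariant real $1$-form $\alpha$ with $\alpha(\xi)=1$. Choose a non-zero semi-simple $H\in\fg$ with real eigenvalues. The connections $d+cH\alpha$, $c>0$, on the trivial bundle are flat and semi-simple. Their parallel transport along $\xi$ is $e^{-ctH}$. Since $M$ is compact, the exponential growth rates of this transport are invariants of the basic bundle. So these basic bundles are pairwise non-isomorphic, and (2) and (3) both fail.

Finally, let $\xi$ be the Reeb field of a K-contact form $\eta$, and $\alpha$ a closed invariant $1$-form. Then $\alpha(\xi)$ is constant, and Stokes' theorem gives
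\[
\alpha(\xi)\int_M\eta\wedge(d\eta)^n=\int_M\alpha\wedge(d\eta)^n=0 .
\]
So $\alpha$ is basic, and (1) holds.
\end{proof}

\subsection{Change of the Reeb field}\label{ss:reeb}

From now on $M$ is Sasakian. On a $\widehat T$-equivariant vector bundle $E$, let $L_v$ be the infinitesimal action of $v\in\ft$. We call $E$ \emph{admissible} if $v$ acts trivially on $E_x$ whenever $v_x=0$. By Lemma \ref{unip}, parallel transport makes every semi-simple flat bundle of rank at most $r$ an admissible bundle, with $L_v=D_v$.

Let $\tau\in\ft_+$. A \emph{$\tau$-structure} on an admissible bundle is a basic Higgs structure for the Sasakian form $\eta_\tau$ which has basic structure $L_\tau$ and satisfies the conditions of Proposition \ref{filt}. We record it as a pair $(\bar\partial_b,\theta)$, where $\bar\partial_b$ is the partial connection along $T^{0,1}M$ and $\theta$ is a $1$-form on $M$. Every $\xi$-basic object is $\widehat T$-invariant, because $\R\xi$ is dense in $\widehat T$.

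\begin{lemma}\label{reeb}
Let $\tau,\tau'\in\ft_+$, and consider $\widehat T$-invariant $\tau$-structures on admissible bundles of rank at most $r$.
\begin{enumerate}
\item Every morphism between two of them is $\widehat T$-equivariant.
\item Each of them satisfies $\theta(v)=0$ for all $v\in\ft$, and the same pair $(\bar\partial_b,\theta)$ is a $\tau'$-structure.
\item If an invariant metric makes one of them a harmonic bundle for $\tau$, it does so for $\tau'$, with the same flat connection.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $v\in\ft$, take $x$ and $c$ as in \eqref{crit}. If $\phi$ is a morphism, so is $L_v\phi=L_{v-c\tau}\phi$. It vanishes at $x$ by admissibility, so it is zero by Proposition \ref{filt}. This proves (1).

The field $v$ is transversely holomorphic and $\theta\wedge\theta=0$, so $\theta(v)$ is an endomorphism of the Higgs bundle. It vanishes at $x$, hence everywhere. By invariance, $\bar\partial_b$ and $L_{\tau'}$ form a flat partial connection (cf. \cite[Lemma 2.13]{Ha}). The form $\theta$ is $\tau'$-basic and vanishes on $T^{0,1}M$. For such a form, holomorphy means that $\iota_Xd\theta=0$ for all $X\in T^{0,1}M$, in any local frame killed by $\bar\partial_b$. This condition does not involve the Reeb field. So $(\bar\partial_b,\theta)$ is a basic Higgs structure for $\tau'$.

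In (3), the flat connection $D=\nabla^h+\theta+\bar\theta_h$ is invariant. Hence $D_v-L_v$ is a parallel endomorphism. It is zero for $v=\tau$, so for general $v$ it vanishes at $x$, and thus everywhere. It follows that $\nabla^h_{\tau'}=L_{\tau'}$. So $\nabla^h$ is also the Chern connection for $\tau'$, which proves (3).

It remains to verify condition (c) of Proposition \ref{filt} for $\tau'$. An invariant metric exists by averaging. By (c) for $\tau$, there is a Higgs subbundle $Q\subset E$ which comes from a simple flat bundle. Parallel transport makes $Q$ admissible, and it preserves the harmonic metric of $Q$ by uniqueness and the compactness of $\widehat T$. By (1), the inclusion $Q\subset E$ is equivariant. So $E/Q$ is admissible and carries an invariant $\tau$-structure. Apply (3) to $Q$ and induction to $E/Q$.
\end{proof}

Let $(P,D)$ be a semi-simple flat $G$-bundle. By \cite{Cor} it has a harmonic metric given by a reduction to a maximal compact subgroup of $G$. Theorem \ref{BKthm} then yields a basic Higgs structure $D''$ on $P$, and $\ad P$ is a harmonic bundle. The basic Higgs structures on $(P,D_\xi)$ are the $D''+\omega$ with
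\begin{equation}\label{MC}
\omega\in A_B^1(M,\ad P),\qquad D''\omega+\omega\wedge\omega=0 .
\end{equation}
We denote them by $P_\omega$. Let $\cA^{ss}_\xi(P)$ be the set of $\omega$ for which the associated Higgs vector bundle $E_\omega$ is semi-stable. Its basic Chern classes vanish, since they depend only on $D_\xi$. We define
\[
\cM_{BHiggs}(P,D_\xi)=\cA^{ss}_\xi(P)\git\cG_B .
\]
This space depends only on the basic bundle $(P,D_\xi)$.

For $\tau\in\ft_+$, define $\cA^{ss}_\tau(P)$ in the same way, using the same harmonic metric. By Lemma \ref{reeb}, the linear map
\begin{equation}\label{change}
\omega\longmapsto\omega-\omega(\tau)\eta_\tau
\end{equation}
identifies $\cA^{ss}_\xi(P)$ with the $\widehat T$-invariant part of $\cA_\tau^{ss}(P)$. Its inverse is $\omega\mapsto\omega-\omega(\xi)\eta$.

\subsection{A projective model}

Fix $\tau\in\ft_+\cap m\ft_\Z$. Its flow is an action of $S^1=\R/\Z$ on $M$ with finite stabilizers, and this action lifts to every $\widehat T$-equivariant bundle. In this subsection, ``basic'' refers to $\tau$. The following is a variant of the Godeaux--Serre construction.

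\begin{proposition}\label{model}
There are a projective manifold $Y$, a principal $S^1$-bundle $W\to Y$, and a surjective, equivariant, transversely holomorphic map $f:W\to M$ which is bijective on $\pi_1$ and surjective on $\pi_2$.
\end{proposition}

\begin{proof}
Put $l=n+2$. Let $S^1$ act on $\PP=\PP(\C^l\oplus\C^l)$ with weight $0$ on the first summand and weight $1$ on the second. The action is free on the complement $\PP^\circ$ of the two fixed linear subspaces. These have codimension $l\ge3$, so $\PP^\circ$ is simply connected.

The quotient $Z=(M\times\PP)/S^1$ is a compact complex orbifold of dimension $n+2l-1$. It is a projectivized vector bundle over the possibly non-effective orbifold $M/S^1$. The latter has a positive line bundle $\mathcal L$ with curvature proportional to $d\eta_\tau$. So $\mathcal O(1)\otimes\mathcal L^k$ is positive for large $k$, and $Z$ is projective \cite{Ba}. The Zariski open set $Z^\circ=(M\times\PP^\circ)/S^1$ is smooth, and its complement has dimension $n+l-1$.

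Let $Y$ be the intersection of $Z$ with $n+l$ general hyperplanes. It lies in $Z^\circ$ and is smooth of dimension $n+1\ge2$. It meets every fibre of $Z\to M/S^1$, because these have dimension $2l-1\ge n+l$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, 1.2]{GMac}, the pair $(Z^\circ,Y)$ is $(\dim Y)$-connected. Let $W\subset M\times\PP^\circ$ be the preimage of $Y$. Then $(M\times\PP^\circ,W)$ is $2$-connected, and the projection $f:W\to M$ has the required properties.
\end{proof}

Thus $\pi_1Y=\Gamma/\langle z(\tau)\rangle$. By Lemma \ref{unip}, the closed embedding of character varieties
\begin{equation}\label{betti}
\Hom(\pi_1Y,G)\git G\longrightarrow\cM_{flat}(G)
\end{equation}
is surjective, and so it is an isomorphism.

Let $V$ be a basic Higgs bundle on which the flow of $\tau$ has period $1$. Its pull-back by $f$ descends to a Higgs bundle $V^Y$ on $Y$. This operation preserves filtrations and harmonic bundles, and it applies equally to principal bundles. On basic forms we denote it by $f^*$.

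\begin{lemma}\label{coh}
If $V$ is harmonic, then $f^*:(A_B^*(M,V),D'')\to(A^*(Y,V^Y),D'')$ is bijective on $H^0$ and $H^1$ and injective on $H^2$. If $V$ only satisfies the conditions of Proposition \ref{filt}, it is bijective on $H^0$.
\end{lemma}

\begin{proof}
The map $f^*$ commutes with $D'$ and $D''$. By \eqref{qis}, we may replace $D''$ by $D$ in the first assertion. Contraction of invariant forms with $\tau$ gives $H^0_B(M,V)=H^0(M,V)$ and the Gysin sequence
\[
0\to H^1_B(M,V)\to H^1(M,V)\to H^0_B(M,V)\to H^2_B(M,V)\to H^2(M,V).
\]
It maps to the Gysin sequence of $W\to Y$. By Proposition \ref{model}, the map $H^i(M,V)\to H^i(W,f^*V)$ is bijective for $i\le1$ and injective for $i=2$. A diagram chase gives the first assertion.

The filtration in Proposition \ref{filt}(c) splits as basic bundles, so it gives short exact sequences of basic complexes. The second assertion follows by induction and the five lemma.
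\end{proof}

\subsection{Moduli spaces of semi-stable basic Higgs bundles}

By \eqref{change} and pull-back, each $\omega\in\cA^{ss}_\xi(P)$ gives a $G$-Higgs bundle $P^Y_\omega$ on $Y$. Its rational characteristic classes vanish because $P^Y$ is flat. Its associated vector bundle is an iterated extension of harmonic bundles, hence semi-stable.

\begin{lemma}\label{ff}
Let $P$ and $P'$ be semi-simple flat $G$-bundles, $\omega\in\cA_\xi^{ss}(P)$ and $\omega'\in\cA_\xi^{ss}(P')$. Every isomorphism $P^Y_\omega\to(P')^Y_{\omega'}$ comes from an isomorphism $P_\omega\to P'_{\omega'}$ of $\xi$-basic Higgs bundles.
\end{lemma}

\begin{proof}
By Lemma \ref{coh} for $\Hom(E_\omega,E'_{\omega'})$, it comes from a $\tau$-basic morphism $E_\omega\to E'_{\omega'}$. Since $f$ is onto, this morphism is invertible and respects the $G$-structures at every point. It is $\xi$-basic by Lemma \ref{reeb}(1).
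\end{proof}

We next show that all small deformations on $Y$ come from $M$. We recall Kuranishi's construction (see \cite{GM} and \cite[Chapter IV]{FM}). Let $\Pi$ and $\Delta^{-1}$ be the harmonic projection and the Green operator of $D''$. For a small harmonic $1$-form $\alpha$ with values in the adjoint bundle, the equation
\begin{equation}\label{kur}
\omega=\alpha-(D'')^*\Delta^{-1}(\omega\wedge\omega)
\end{equation}
has a unique small solution $\omega(\alpha)$. It is smooth and is a convergent power series in $\alpha$. It satisfies $D''\omega+\omega\wedge\omega=0$ exactly on the germ $K=\{\alpha\mid\Pi(\omega(\alpha)\wedge\omega(\alpha))=0\}$. Conversely, a small solution of $D''\omega+\omega\wedge\omega=0$ with $(D'')^*\omega=0$ equals $\omega(\Pi\omega)$. These facts use only Hodge theory, and they hold for basic forms on $M$ as well as on $Y$.

On $Y$ the family over $K$ is complete. Every holomorphic deformation is locally induced from it. Moreover, gauge fixing maps nearby Higgs structures to $K$ continuously, and holomorphically along families.

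\begin{proposition}\label{local}
Let $(P,D)$ be a semi-simple flat $G$-bundle. There is a holomorphic family in $\cA^{ss}_\xi(P)$, passing through $0$, whose image on $Y$ is the Kuranishi family of $P_0^Y$.
\end{proposition}

\begin{proof}
Solve \eqref{kur} among $\tau$-basic forms. We use the formality argument of Goldman--Millson and Simpson. If $D'\beta=0$, then \eqref{KI} gives
\[
(D'')^*\Delta^{-1}\beta=\sqrt{-1}\,D'\Lambda\Delta^{-1}\beta .
\]
Since $D'$ is a derivation, induction on the terms of the power series shows that $\omega(\alpha)-\alpha$ is $D'$-exact. Hence $\Pi(\omega(\alpha)\wedge\omega(\alpha))=\Pi(\alpha\wedge\alpha)$. So $K$ is the germ of the cone on which $[\alpha\wedge\alpha]\in H^2$ vanishes. The same holds for the corresponding germ $K_Y$ on $Y$.

By \eqref{KI}, a $1$-form is harmonic if and only if $D'$ and $D''$ kill it. Lemma \ref{coh} therefore shows that $f^*$ identifies the harmonic $1$-forms on $M$ and on $Y$, and identifies $K$ with $K_Y$. For $\alpha\in K$, the form $f^*\omega(\alpha)$ defines a Higgs structure and differs from $f^*\alpha$ by a $D'$-exact form. So it is killed by $(D'')^*$ and has harmonic part $f^*\alpha$. It is thus the Kuranishi solution on $Y$ attached to $f^*\alpha$.

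The torus $\widehat T$ preserves all the operators in \eqref{kur}. By Cartan's formula it acts trivially on $H^1_B(M,\ad P)\subset H^1(M,\ad P)$, hence on the harmonic $1$-forms. So $\omega(\alpha)$ is $\widehat T$-invariant.

We claim that $E_{\omega(\alpha)}$ is semi-stable for $\tau$ when $\alpha\in K$ is small. The degree of a saturated subsheaf is the degree of its determinant \cite{BH}, which is an $S^1$-equivariant line bundle. Its Chern class and $[d\eta_\tau]$ come from $H^2_{S^1}(M,\Z)$. So these degrees lie in a fixed discrete subgroup of $\R$. For the fixed harmonic metric $h$, the curvature $R^h$ of $E_{\omega(\alpha)}$ tends to zero uniformly as $\alpha\to0$. By \eqref{CW}, no sub-Higgs sheaf can have positive degree for small $\alpha$.

Thus $\omega(\alpha)$ lies in the invariant part of $\cA_\tau^{ss}(P)$. The inverse of \eqref{change} gives the required family.
\end{proof}

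On $Y$ we use Simpson's results in the following form.

\begin{theorem}[{\cite[Sections 4, 5]{Si3}, \cite[Sections 6, 7, 9]{Si4}}]\label{simpson}
Consider $G$-Higgs bundles on $Y$ with vanishing rational characteristic classes and semi-stable associated vector bundle, framed at a base point. They have a fine moduli space $\cR_{Dol}$, also for analytic families. The change of frame has a quasi-projective good quotient $\cM_{Dol}(Y,G)$. The closed orbits are those of the Higgs bundles attached to semi-simple representations, and this gives a homeomorphism $\Hom(\pi_1Y,G)\git G\cong\cM_{Dol}(Y,G)$. The morphism $\cM_{Dol}(Y,G)\to\cM_{Dol}(Y,GL_r)$ is proper, and so is the Hitchin map of $\cM_{Dol}(Y,GL_r)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{B}]
For each class $(P,D_\xi)$ in Theorem \ref{A}(3), let $X(P,D_\xi)\subset\cR_{Dol}$ consist of the framed Higgs bundles isomorphic to $P^Y_\omega$ for some $\omega\in\cA_\xi^{ss}(P)$. These sets are $G$-invariant. By Lemma \ref{ff} they are pairwise disjoint, and there are bijections
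\begin{equation}\label{bij}
\cA^{ss}_\xi(P)/\cG_B\cong X(P,D_\xi)/G .
\end{equation}

Let $x\in\cR_{Dol}$, and let $x_0$ be a point of the closed orbit in $\overline{Gx}$. It corresponds to a semi-simple representation of $\pi_1Y$, hence to a semi-simple flat bundle $(P,D)$ on $M$. By Lemma \ref{reeb}(3), $P_0^Y$ is a harmonic bundle with this monodromy. So $x_0$ is a framing of $P_0^Y$.

By Proposition \ref{local} and completeness, the universal family near $x_0$ is induced by a holomorphic family in $\cA_\xi^{ss}(P)$. A translate of $x$ lies in this neighbourhood, so the same is true near $x$. Hence the sets $X(P,D_\xi)$ cover $\cR_{Dol}$ and are open. Each is therefore a union of connected components. After composing these families with a fixed element of $\cG_B$, we also obtain property (i) of Lemma \ref{quot} for \eqref{bij}.

For property (ii), note that $\omega\mapsto f^*(\omega-\omega(\tau)\eta_\tau)$ is linear and continuous. Compose it with gauge fixing on $Y$ near the given point, and then with the classifying map of the framed Kuranishi family at that point. This family is semi-stable near its origin because semi-stability is open.

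Lemma \ref{quot} now gives $\cM_{BHiggs}(P,D_\xi)\cong X(P,D_\xi)\git G$. Hence
\begin{equation}\label{dol}
\cM_{BHiggs}(G)\cong\cM_{Dol}(Y,G),
\end{equation}
and each piece is a Zariski open and closed subvariety. Combining \eqref{betti}, Theorem \ref{simpson} and \eqref{dol}, we obtain a homeomorphism $\cM_{flat}(G)\cong\cM_{BHiggs}(G)$. It sends a semi-simple $(P,D)$ to its own Higgs bundle $P_0$, so it respects the two decompositions.

Finally, let $(E,\theta)$ be semi-stable of rank $r$ with vanishing Chern numbers. By Proposition \ref{filt}(c), its basic bundle is that of a direct sum of harmonic bundles, hence of a semi-simple flat bundle. So it defines a point of $\cM_{BHiggs}(GL_r)$.
\end{proof}

\section{Properness and examples}

\begin{proof}[Proof of Corollary \ref{C}]
By Lemma \ref{reeb}(2), the coefficients of the characteristic polynomial of a semi-stable Higgs field are $\tau$-basic symmetric tensors. Let $B$ be the linear span of the resulting tuples. Since $f$ is onto, Sard's theorem shows that the linear map
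\[
f^*:B\to\bigoplus_{i=1}^rH^0(Y,\mathrm{Sym}^i\Omega^1_Y)
\]
is injective. Under \eqref{dol}, $f^*\circ\sigma$ is the restriction of the Hitchin map of $\cM_{Dol}(Y,G)$ to a closed subvariety. This is a proper morphism by Theorem \ref{simpson}. Hence $\sigma$ is well defined on the moduli space, and it is a proper morphism.
\end{proof}

\begin{remark}\label{canon}
The algebraic structure on $\cM=\cM_{BHiggs}(G)$ does not depend on $\tau$ or $Y$. Indeed, the action $\theta\mapsto t\theta$ of $\C^*$ is algebraic by \eqref{dol}. The complement of $\sigma^{-1}(0)\times\{0\}$ in $\cM\times\C$ maps properly and equivariantly to $(B\times\C)\setminus\{0\}$, where all weights are positive. So $\C^*$ acts properly on this complement, and the quotient is a complete algebraic space \cite{KM} containing $\cM$ as a Zariski open subset. Its underlying complex space involves no choices, and by GAGA it determines the algebraic structure.
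\end{remark}

\begin{proof}[Proof of Corollary \ref{D}]
Let $\xi$ and $\xi'$ be the two Reeb fields. The field $\xi'$ preserves $\xi$ and the CR structure, so it is Killing for the first Sasakian metric. The two flows therefore generate a torus, and a general positive element of its Lie algebra is a Reeb field with dense flow. Comparing both $\xi$ and $\xi'$ with such a field, we may assume that $\xi'\in\ft_+$.

Choose $\tau\in\ft_+\cap m\ft_\Z$ tangent to the closure of the flow of $\xi'$. Then the same $\tau$ and $Y$ serve for $\xi$ and for $\xi'$. By \eqref{dol} both moduli spaces are isomorphic to $\cM_{Dol}(Y,G)$, compatibly with the homeomorphisms from $\cM_{flat}(G)$.
\end{proof}

We end with two examples which mark the limits of Theorem \ref{A}.

\begin{example}\label{ex1}
Let $U\subset SL_3(\C)$ be the group of upper unitriangular matrices. The nilmanifold $M=U(\Z)\backslash U(\R)$ is a regular Sasakian manifold. A Reeb orbit represents a generator $z$ of the centre of $\Gamma=U(\Z)$, and the conjugacy class of $\rho(z)$ is an invariant of the basic bundle $P_\rho$.

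The inclusion $\rho:\Gamma\to SL_3(\C)$ has $\nu(\rho)\ne0$. By Proposition \ref{strata}, its basic bundle is not induced by any semi-simple flat bundle. Its conjugates accumulate at the trivial representation. So the basic structure is not locally constant on $\cR$, although that of the semi-simple representative is locally constant on $\cR\git G$.

Representations $\Gamma\to U$ can send $z$ to any element of the centre of $U$. Thus flat $U$-bundles induce uncountably many basic $U$-bundles, and Theorem \ref{A}(2) fails for this non-reductive group.
\end{example}

\begin{example}\label{ex2}
Let $M$ be a circle bundle of Euler number $\pm1$ over a Riemann surface of genus two, with a regular Sasakian structure. The group $\Gamma$ is generated by $a_1,b_1,a_2,b_2$, subject to the condition that the fibre class $z=[a_1,b_1][a_2,b_2]$ is central.

Let $X_1,Y_1,X_2,Y_2$ be generic trace-free $2\times2$ matrices, and put $\mu=[X_1,Y_1]+[X_2,Y_2]$. In the polynomial ring on their entries, let $I$ be the ideal generated by all monomials of degree four and by the entries of $[\mu,X_i]$ and $[\mu,Y_i]$. Let $A$ be the quotient ring. Put $\rho(a_i)=e^{X_i}$ and $\rho(b_i)=e^{Y_i}$. Then $\rho(z)=1+\mu$ up to cubic terms, so $\rho(z)$ commutes with the generators. Hence $\rho:\Gamma\to SL_2(A)$ is a deformation of the trivial representation.

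From $\det\rho(z)=1$ we get $\tr\rho(z)=2$ in $A$. Therefore
\[
\tr\rho(za_1)-\tr\rho(a_1)=\tr(\mu X_1)=\tr([X_2,Y_2]X_1).
\]
The right side is a non-zero $SL_2$-invariant cubic polynomial. The cubic part of $I$ is a sum of copies of the adjoint representation, so it contains no non-zero invariant. Hence the function $\tr\rho(za_1)-\tr\rho(a_1)$ is non-zero in the local ring of the character scheme at the trivial representation.

On the other hand, every family of flat connections with the trivial basic structure, over any base, has $\rho(z)=1$. The function vanishes on all such families. So Theorem \ref{A}(3) fails when nilpotent functions are retained.
\end{example}

\end{document}
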